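\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{property}[thm]{Property}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\susp}[1]{[\![#1]\!]}
\newcommand{\mrg}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\ol}{\mathit{ol}}
\newcommand{\nl}{\mathit{nl}}
\newcommand{\len}{\mathit{len}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\mlam}{\underline{\lambda}}
\newcommand{\drop}{{\downarrow}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}

\title{From Suspensions to Higher-Order Meta-Terms:\\
The Suspension Calculus Preserves Strong Normalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

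\begin{document}
\maketitle

\begin{abstract}
We prove that the suspension calculus of Gacek and Nadathur preserves strong
normalisation, with no restriction on the merging of environments. This answers
a question that they left open. The proof translates suspensions into a
higher-order meta-language, where every variable is applied to a parameter that
accounts for the substitutions pending above it. Rewrite steps become
inequalities, so termination can be read off the translation. We obtain, more
generally, that every suspension term typable with intersection types is
strongly normalising, even if it contains meta-variables. For contrast, we
observe that the substitution rules of the related $\lambda s_e$-calculus do not
terminate.
\end{abstract}

\section{Introduction}

Programs that manipulate $\lambda$-terms usually delay substitutions, and
combine several of them into one traversal of a term. Calculi of explicit
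substitutions~\cite{ACCL} describe such programs by first-order rewrite rules.
A calculus \emph{preserves strong normalisation} (PSN) if every $\lambda$-term
that has no infinite $\beta$-reduction also has no infinite reduction in the
calculus. Rules that combine substitutions endanger this property.
Melli\`es~\cite{Mellies} found a simply typed term that diverges in
$\lambda\sigma$, and Guillaume~\cite{Guillaume} refuted PSN for the
$\lambda s_e$-calculus of Kamareddine and R\'{\i}os~\cite{KR}.

The suspension notation of Nadathur and Wilson~\cite{NW} underlies the Teyjus
implementation of $\lambda$Prolog~\cite{Teyjus}. It uses de Bruijn indices and
simultaneous substitutions, called environments, and it can merge any two
adjacent environments. Gacek and Nadathur~\cite{GN} simplified it into the
\emph{suspension calculus}. They proved that the substitution rules of this
calculus terminate, and that the calculus is confluent even in the presence of
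meta-variables. They left open whether it has PSN, and to our knowledge the
question has not been answered since.

In this paper we show that it does (Theorem~\ref{thm:psn}). The result follows
from strong normalisation of all typable suspension terms
(Theorem~\ref{thm:typed}), which comes with a bound on the number of
$\beta$-steps in any reduction.

The method comes from the translation of nominal rewriting into combinatory
reduction systems (CRSs) by Dom\'{\i}nguez and Fern\'andez~\cite{DF}. An instance
of a nominal variable $X$ may be captured by the binders above $X$. They
translate $X$ as a meta-application $X(a_1,\ldots,a_n)$ whose arguments record
those binders, and abstract the instance over the same list. Capture is then
simulated by application in the meta-language, rewrite steps are preserved, and
termination can be transferred. We apply this idea to a different form of
capture. When a variable is replaced by a term in the suspension calculus, the
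term is captured by the \emph{environments} above the variable, which are then
copied into it. We therefore apply each variable to a record of those
environments. Only the amount of work they contain matters, so the record is a
number.

\paragraph*{Related work.}
PSN is known for calculi without composition, such as
$\lambda\upsilon$~\cite{BBLR} and $\lambda$x~\cite{BR}. The closest results with
composition are those of David and Guillaume~\cite{DG} and Kesner~\cite{Kesner},
whose calculi combine PSN with confluence on terms with meta-variables. Both
calculi substitute one variable at a time. The first keeps explicit weakenings
in normal forms. The second is a named calculus that works modulo an equation,
and lets a substitution enter the argument of another only if its variable
occurs there. The suspension calculus has neither safeguard: a weakening can be
pushed into a term and disappear, and an environment may then enter subterms
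that do not use it. As far as we know, our result gives the first calculus that
merges simultaneous substitutions, simulates $\beta$-reduction on ordinary de
Bruijn terms, and has both properties.

Bounding reductions by monotone functionals is due to Gandy~\cite{Gandy}; see
also van de Pol~\cite{Pol}. The way we charge for an argument that may be
discarded follows de Vrijer~\cite{Vrijer}. Domains were used to prove strong
normalisation by Berger~\cite{Berger} and by Coquand and Spiwack~\cite{CS}, and
our finiteness proof is a standard reducibility argument. What is new is the
interpretation of environments, of their levels and of merging.

\paragraph*{Overview of the paper.}
Section~\ref{sec:prelim} recalls the suspension calculus and fixes the types and
the meta-language. The translation is defined in Section~\ref{sec:trans}. It is
applied to the rules in Section~\ref{sec:rules} and to arbitrary rewrite steps
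in Section~\ref{sec:steps}. Section~\ref{sec:psn} proves the main results.
Section~\ref{sec:examples} gives examples, including an infinite
$s_e$-reduction, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Suspension Calculus}

We follow~\cite{GN}, and write $m\monus n$ for $\max(m-n,0)$.

\begin{defi}[Syntax]
\emph{Terms} and \emph{environments} are generated by
\begin{align*}
t,s &::= c \mid \#i \mid t\,s \mid \lambda t \mid \susp{t,\ol,\nl,e}\\
e &::= \nil \mid (t,l)::e \mid \mrg{e_1,\nl_1,\ol_2,e_2}
\end{align*}
where $c$ is a constant or a meta-variable, $i\geq1$, and the other parameters
are natural numbers. We call $\susp{t,\ol,\nl,e}$ a \emph{suspension}, and
$(t,l)$ an \emph{entry} of level $l$. A term without suspensions is
\emph{pure}.
\end{defi}

In $\susp{t,\ol,\nl,e}$, the first $\ol$ indices of $t$ are replaced as
specified by $e$, and the remaining ones are renumbered to account for $\nl$ new
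binders. The term of an entry $(s,l)$ lies outside the innermost $\nl-l$ of
these binders. The form $\mrg{\cdots}$ denotes a merge that is in progress.

\begin{defi}[Well-formedness]
The \emph{length} and \emph{level} of an environment are given by
\[
\begin{array}{ll}
\len(\nil)=0 & \lev(\nil)=0\\
\len((t,l)::e)=1+\len(e) & \lev((t,l)::e)=l\\
\len(\mrg{e_1,\nl_1,\ol_2,e_2})=\len(e_1)+(\len(e_2)\monus\nl_1)\quad &
\lev(\mrg{e_1,\nl_1,\ol_2,e_2})=\lev(e_2)+(\nl_1\monus\ol_2).
\end{array}
\]
An expression is \emph{well formed} if its subexpressions satisfy the following:
\begin{itemize}
\item in $\susp{t,\ol,\nl,e}$, $\len(e)=\ol$ and $\lev(e)\leq\nl$;
\item in $(t,l)::e$, $\lev(e)\leq l$;
\item in $\mrg{e_1,\nl_1,\ol_2,e_2}$, $\lev(e_1)\leq\nl_1$ and $\len(e_2)=\ol_2$.
\end{itemize}
\end{defi}

\begin{defi}[Rewrite rules]\label{def:rules}
The relation $\to$ is generated by the following rules, which may be applied at
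any position.
\[
\begin{array}{ll}
(\beta_s) & (\lambda t)\,s\to\susp{t,1,0,(s,0)::\nil}\\[1ex]
(\mathrm{r1}) & \susp{c,\ol,\nl,e}\to c\qquad\text{if $c$ is a constant}\\
(\mathrm{r2}) & \susp{\#i,0,\nl,\nil}\to\#(i+\nl)\\
(\mathrm{r3}) & \susp{\#1,\ol,\nl,(t,l)::e}\to\susp{t,0,\nl-l,\nil}\\
(\mathrm{r4}) & \susp{\#i,\ol,\nl,(t,l)::e}\to\susp{\#(i-1),\ol-1,\nl,e}\qquad\text{if }i>1\\
(\mathrm{r5}) & \susp{t\,s,\ol,\nl,e}\to\susp{t,\ol,\nl,e}\;\susp{s,\ol,\nl,e}\\
(\mathrm{r6}) & \susp{\lambda t,\ol,\nl,e}\to\lambda\susp{t,\ol+1,\nl+1,(\#1,\nl+1)::e}\\[1ex]
(\mathrm{m1}) & \susp{\susp{t,\ol_1,\nl_1,e_1},\ol_2,\nl_2,e_2}\to\\
 & \qquad\susp{t,\ \ol_1+(\ol_2\monus\nl_1),\ \nl_2+(\nl_1\monus\ol_2),\ \mrg{e_1,\nl_1,\ol_2,e_2}}\\
(\mathrm{m2}) & \mrg{e_1,\nl_1,0,\nil}\to e_1\\
(\mathrm{m3}) & \mrg{\nil,0,\ol_2,e_2}\to e_2\\
(\mathrm{m4}) & \mrg{\nil,\nl_1,\ol_2,(s,l)::e_2}\to\mrg{\nil,\nl_1-1,\ol_2-1,e_2}\qquad\text{if }\nl_1\geq1\\
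(\mathrm{m5}) & \mrg{(t,n)::e_1,\nl_1,\ol_2,(s,l)::e_2}\to\mrg{(t,n)::e_1,\nl_1-1,\ol_2-1,e_2}\qquad\text{if }\nl_1>n\\
(\mathrm{m6}) & \mrg{(t,n)::e_1,n,\ol_2,(s,l)::e_2}\to\\
 & \qquad(\susp{t,\ol_2,l,(s,l)::e_2},\ l+(n\monus\ol_2))::\mrg{e_1,n,\ol_2,(s,l)::e_2}
\end{array}
\]
Rules (r5), (m1) and (m6), and the steps that use them, are called
\emph{neutral}. All others are \emph{essential}.
\end{defi}

Each rule sends well-formed expressions to well-formed expressions, and each
rule for environments keeps the length and does not raise the level. Hence
rewriting preserves well-formedness~\cite{GN}. From now on all expressions are
well formed.

\begin{lem}[Neutral steps]\label{lem:neutral}
There is no infinite sequence of neutral steps.
\end{lem}
\begin{proof}
Erase all numbers. Write both $\susp{t,\ol,\nl,e}$ and
$\mrg{e_1,\nl_1,\ol_2,e_2}$ with one binary symbol $\circ$, and write both
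application and $::$ with one binary symbol $*$. A neutral step becomes a step of
\[
(x*y)\circ z\to(x\circ z)*(y\circ z)\qquad\text{or}\qquad
(x\circ y)\circ z\to x\circ(y\circ z).
\]
Both rules decrease in the lexicographic path ordering with $\circ>*$, which is
a reduction ordering~\cite{BN}.
\end{proof}

\subsection{Intersection Types}

Types are generated by $A,B::=\alpha\mid A\to B\mid A\cap B$, where $\alpha$ is
atomic. A \emph{context} $\Gamma$ is an infinite sequence
$\Gamma_1,\Gamma_2,\ldots$ of types. For any sequence $\xi$, we write
$x\cdot\xi$ for the result of adding $x$ in front, and $\xi\drop n$ for the
result of deleting the first $n$ elements.

\begin{defi}[Typing]\label{def:typing}
The judgements $\Gamma\vdash t:A$ and $\Gamma\vdash_{\nl}e:\Delta$, the latter
for $\lev(e)\leq\nl$, are derived by
\begin{gather*}
\frac{}{\Gamma\vdash c:A}\qquad
\frac{}{\Gamma\vdash\#i:\Gamma_i}\qquad
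\frac{A\cdot\Gamma\vdash t:B}{\Gamma\vdash\lambda t:A\to B}\qquad
\frac{\Gamma\vdash t:A\to B\quad\Gamma\vdash s:A}{\Gamma\vdash t\,s:B}\\[1ex]
\frac{\Gamma\vdash t:A\quad\Gamma\vdash t:B}{\Gamma\vdash t:A\cap B}\qquad
\frac{\Gamma\vdash t:A_1\cap A_2}{\Gamma\vdash t:A_i}\qquad
\frac{\Gamma\vdash_{\nl}e:\Delta\quad\Delta\vdash t:A}{\Gamma\vdash\susp{t,\ol,\nl,e}:A}\\[1ex]
\frac{}{\Gamma\vdash_{\nl}\nil:\Gamma\drop\nl}\qquad
\frac{\Gamma\drop(\nl-l)\vdash t:A\quad\Gamma\vdash_{\nl}e:\Delta}{\Gamma\vdash_{\nl}(t,l)::e:A\cdot\Delta}\\[1ex]
\frac{\Gamma\vdash_{\nl-(\nl_1\monus\ol_2)}e_2:\Delta\quad\Delta\vdash_{\nl_1}e_1:\Theta}
{\Gamma\vdash_{\nl}\mrg{e_1,\nl_1,\ol_2,e_2}:\Theta}
\end{gather*}
\end{defi}

On pure terms these rules contain the intersection type system without a
universal type, called system~$\mathcal D$ in~\cite{Krivine}. Regarding constants
and meta-variables as free variables, we can use the following classical result.

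\begin{thm}[\cite{Pottinger,Krivine}]\label{thm:typable}
Every pure term that is strongly normalising for $\beta$-reduction is typable.
\end{thm}

\subsection{The Meta-Language}

We work with directed-complete partial orders that have a least element, and
write $[P\to Q]$ for the Scott-continuous functions from $P$ to $Q$, ordered
pointwise. Products are ordered componentwise. This category is cartesian
closed, so any function defined from continuous ones by application, tupling and
abstraction is continuous. As in CRSs, abstraction in the meta-language is
written $\mlam$.

Let $N=\mathbb N\cup\{\infty\}$, with its usual order and addition. The inverse
limit construction~\cite{SP} provides an order isomorphism
\[
R\;\cong\;N\times[V\to R],\qquad\text{where }V=[N\to R],
\]
which we treat as an identity. Elements of $R$ are called \emph{results}, and
elements of $V$ \emph{substitutes}. For $r=(m,f)\in R$, $a\in V$ and $n\in N$ we
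write
\[
|r|=m,\qquad r\bullet a=f(a),\qquad n\oplus r=(n+m,f),\qquad a^{n}=\mlam j.\,a(j+n),
\]
and call $|r|$ the \emph{cost} of $r$. The least result $\bot$ satisfies
$|\bot|=0$ and $\bot\bullet a=\bot$. The substitute
$\nu=\mlam j.\,j\oplus\bot$ will stand for a variable that is never replaced.

\section{Translating from Suspensions to Meta-Terms}\label{sec:trans}

\subsection{Overview of the Problem}

The obvious translation carries out every suspended substitution. It does not
suffice for PSN, because a redex may sit in an entry that is never used.
A translation that keeps track of such redexes has to deal with four points.
\begin{itemize}
\item Rule (r5) copies an environment, and each copy can be rewritten
independently. We give each environment a \emph{weight}, and translate each term
relative to a \emph{load}, which accounts for the weights of the environments
above it. The load is charged at every leaf.
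\item Rule (r3) moves a term from an entry to the position of a variable, where
it is captured by the enclosing environments. Following~\cite{DF}, a variable
becomes a meta-application $a(k)$, where $k$ is the load at that position, and
the term that replaces it becomes a substitute, abstracted over $k$.
\item Rule (m6) copies an environment into an entry of another one. By then,
(m5) has removed the part of it that concerns binders outside whose scope the
entry lies. An entry must be charged for the rest, but not for the removed part.
We therefore record a separate load for every index.
\item Rule (r6) creates an entry $(\#1,\nl+1)$, and so adds weight. An
abstraction must provide in advance for one such entry per environment above it.
The load bounds the number of these environments, so we proceed by recursion on
the load.
\end{itemize}

\subsection{Translating Terms and Environments}

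We begin with the function that addresses the last point.

\begin{defi}[Mapping $\Lambda$]\label{def:Lambda}
For $a\in V$, let $\Lambda(a,\infty)=\infty$ and
\[
\Lambda(a,0)=|a(0)|+4,\qquad
\Lambda(a,k+1)=2\Lambda(a,k)+|a(2\Lambda(a,k))|+3 .
\]
\end{defi}

The second equation also holds for $k=\infty$. For all $k,u\in N$ we have
\begin{equation}\label{eq:Lamb}
\Lambda(a,k+u)\geq\Lambda(a,k)+u,\qquad\text{and so}\qquad
\Lambda(a,k)\geq k+|a(0)|+4 .
\end{equation}
The function $\Lambda$ is continuous in $a$, by induction on $k$, and continuous
in $k$, by~\eqref{eq:Lamb}. Hence it is continuous.

\begin{defi}[Valuation]
A \emph{valuation} is a sequence $\rho=(a_1,k_1),(a_2,k_2),\ldots$ of elements
of $V\times N$. We call $k_i$ the load of index $i$, and write $\kappa(\rho)$
for $k_1$.
\end{defi}

\begin{defi}[Translation]\label{def:trans}
We define a result $\T(t;\rho,k)$ for each term $t$, valuation $\rho$ and load
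$k\in N$. For each environment $e$ with $\lev(e)\leq\nl$ we define a pair
$\E(e;\rho,\nl)$, which consists of a valuation and a \emph{weight} in $N$.
\[
\begin{array}{lrcl}
\textbf{(const)} & \T(c;\rho,k) &=& \nu(k)\\[.5ex]
\textbf{(var)} & \T(\#i;\rho,k) &=& a_i(k)\\[.5ex]
\textbf{(app)} & \T(t\,s;\rho,k) &=& (|r|+|a(0)|)\oplus(r\bullet a),\text{ where}\\
&&& r=\T(t;\rho,k),\quad a=\mlam j.\,\T(s;\rho,j+k)\\[.5ex]
\textbf{(abs)} & \T(\lambda t;\rho,k) &=& (|f(\nu)|,f),\text{ where}\\
&&& f(a)=\T(t;(a^K,K)\cdot\rho,K)\text{ for }K=\Lambda(a,k)\\[.5ex]
\textbf{(susp)} & \T(\susp{t,\ol,\nl,e};\rho,k) &=& \T(t;\tau,k+w),\text{ where }(\tau,w)=\E(e;\rho,\nl)\\[1.5ex]
\textbf{(nil)} & \E(\nil;\rho,\nl) &=& (\rho\drop\nl,\ 2)\\[.5ex]
\textbf{(cons)} & \E((t,l)::e;\rho,\nl) &=& ((a,\kappa(\rho')+w')\cdot\tau,\ w'),\text{ where}\\
&&& \rho'=\rho\drop(\nl-l),\quad a=\mlam j.\,\T(t;\rho',j+\kappa(\rho')),\\
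&&& (\tau,w)=\E(e;\rho,\nl),\quad w'=w+1+|a(0)|\\[.5ex]
\textbf{(merge)} & \E(\mrg{e_1,\nl_1,\ol_2,e_2};\rho,\nl) &=& (\tau_1,\ w_1+w_2),\text{ where}\\
&&& (\tau_2,w_2)=\E(e_2;\rho,\nl-(\nl_1\monus\ol_2)),\\
&&& (\tau_1,w_1)=\E(e_1;\tau_2,\nl_1).
\end{array}
\]
\end{defi}

Well-formedness ensures that the condition on levels holds in each recursive
call. By induction on the syntax, $\T$ is continuous in $(\rho,k)$ and $\E$ is
continuous in $\rho$. So the functions built in (app), (abs) and (cons) belong
to the required spaces, and \emph{both translations are monotone}. Every weight
is at least $2$.

The clause to note is (cons). The term of an entry is translated at the load
$\kappa(\rho')$ of the innermost index it can see, and not at the load of the
suspension that contains it.

We need three properties of the translation.

\begin{lem}[Shift]\label{lem:shift}
If $\lev(e)\leq l\leq\nl$, then
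$\E(e;\rho,\nl)=\E(e;\rho\drop(\nl-l),l)$.
\end{lem}
\begin{proof}
By induction on $e$.
\begin{description}
\item[(nil)] We have $\rho\drop\nl=(\rho\drop(\nl-l))\drop l$.
\item[(cons)] If the first entry has level $l'\leq l$, then both sides translate
it using $\rho\drop(\nl-l')$. The tail has level at most $l'$, so the induction
hypothesis applies to it.
\item[(merge)] Let $\delta=\nl_1\monus\ol_2$. Then
$\lev(e_2)\leq l-\delta\leq\nl-\delta$. By the induction hypothesis both sides
compute the same $(\tau_2,w_2)$, and hence the same $(\tau_1,w_1)$.\qedhere
\end{description}
\end{proof}

A valuation is \emph{ordered} if $k_1\geq k_2\geq\cdots$. A pair $(\rho,k)$ is
\emph{admissible} if $\rho$ is ordered and $\kappa(\rho)\leq k$.

\begin{lem}[Preservation of order]\label{lem:order}
If $\rho$ is ordered and $(\tau,w)=\E(e;\rho,\nl)$, then $\tau$ is ordered and
$\kappa(\tau)\leq\kappa(\rho)+w$.

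Consequently, when a clause of Definition~\ref{def:trans} is applied to an
admissible pair (for $\T$) or to an ordered valuation (for $\E$), the same is
true of all its recursive calls.
\end{lem}
\begin{proof}
The first claim is proved by induction on $e$.
\begin{description}
\item[(nil)] A suffix of $\rho$ is ordered, and its first load is at most
$\kappa(\rho)$.
\item[(cons)] In the notation of the clause, Lemma~\ref{lem:shift} gives
$(\tau,w)=\E(e;\rho',l)$. By the induction hypothesis $\tau$ is ordered, and
$\kappa(\tau)\leq\kappa(\rho')+w\leq\kappa(\rho')+w'\leq\kappa(\rho)+w'$.
\item[(merge)] Applying the induction hypothesis twice, $\tau_2$ and $\tau_1$
are ordered, and
$\kappa(\tau_1)\leq\kappa(\tau_2)+w_1\leq\kappa(\rho)+w_2+w_1$.
\end{description}
For the second claim, use $K\geq k$ in (abs), and the first claim in (susp) and
(merge). The remaining clauses are immediate.
\end{proof}

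A substitute $a$ is \emph{progressive} if $|a(j+1)|\geq|a(j)|+1$ for all
$j\in N$. A valuation is progressive if all its substitutes are. Note that $\nu$
is progressive, and that $a^n$ is progressive whenever $a$ is.

\begin{lem}[Progress]\label{lem:progress}
If $\rho$ is progressive, then so are the substitute $\mlam k.\,\T(t;\rho,k)$
and the valuation in $\E(e;\rho,\nl)$.
\end{lem}
\begin{proof}
By simultaneous induction on $t$ and $e$. The cases (const), (var) and (nil) are
immediate.
\begin{description}
\item[(app)] The cost is the sum of $|\T(t;\rho,k)|$, to which the induction
hypothesis applies, and two quantities that are monotone in $k$.
\item[(abs)] Let $K=\Lambda(\nu,k)$ and $K'=\Lambda(\nu,k+1)\geq K+1$. The
valuation $\rho_1=(\nu^K,K)\cdot\rho$ is progressive. By monotonicity and the
induction hypothesis,
\[
|\T(t;(\nu^{K'},K')\cdot\rho,K')|\geq|\T(t;\rho_1,K+1)|\geq|\T(t;\rho_1,K)|+1 .
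\]
\item[(susp)] The valuation $\tau$ is progressive by the hypothesis for $e$.
Neither $\tau$ nor $w$ depends on $k$, so the hypothesis for $t$ gives the claim.
\item[(cons)] The valuation $\rho'$ is progressive, so $a$ is progressive by the
hypothesis for $t$. The hypothesis for the tail covers $\tau$.
\item[(merge)] Apply the hypothesis to $e_2$ and then to $e_1$.\qedhere
\end{description}
\end{proof}

\section{Transforming the Rules}\label{sec:rules}

We now compare the translations of the two sides of each rule. Neutral rules
become equations, and essential rules leave a margin of one unit.

\begin{lem}[Rules for terms]\label{lem:termrules}
Let $p\to q$ be an instance of a rule for terms, and let $(\rho,k)$ be
admissible. If the rule is neutral, then $\T(p;\rho,k)=\T(q;\rho,k)$. If it is
essential, then $\T(p;\rho,k)\geq\T(q;\rho,k+1)$.
\end{lem}
\begin{proof}
We use the notation of Definition~\ref{def:rules}. In the cases (r1) and
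(r3)--(r6), let $(\tau,w)=\E(e;\rho,\nl)$.
\begin{description}
\item[($\beta_s$)] Let $a=\mlam j.\,\T(s;\rho,j+k)$ and $K=\Lambda(a,k)$.
By (app) and (abs),
\[
\T(p;\rho,k)\geq\T(t;(a^K,K)\cdot\rho,K).
\]
Let $b=\mlam j.\,\T(s;\rho,j+\kappa(\rho))$ and $v=3+|b(0)|$. By (susp), (cons)
and (nil),
\[
\T(q;\rho,k+1)=\T(t;(b,\kappa(\rho)+v)\cdot\rho,\ k+1+v).
\]
Since $\kappa(\rho)\leq k$, we have $b\leq a\leq a^K$. By~\eqref{eq:Lamb} we also
have $\kappa(\rho)+v\leq k+1+v\leq k+4+|a(0)|\leq K$. The claim follows by
monotonicity.

\item[(r1)] The two sides are $\nu(k+w)$ and $\nu(k+1)$.

\item[(r2)] The two sides are $a_{i+\nl}(k+2)$ and $a_{i+\nl}(k+1)$.

\item[(r3)] With $\rho'$ and $w'\geq3$ as in (cons), the two sides are
$\T(t;\rho',k+w'+\kappa(\rho'))$ and $\T(t;\rho',k+3)$.

\item[(r4)] Let $b$ be the substitute at position $i-1$ of $\tau$. With
$w'\geq w+1$ as in (cons), the two sides are $b(k+w')$ and $b(k+1+w)$.

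\item[(r5)] Both sides equal $(|r|+|a(0)|)\oplus(r\bullet a)$, where
$r=\T(t;\tau,k+w)$ and $a=\mlam j.\,\T(s;\tau,j+k+w)$.

\item[(r6)] Write the two sides as $(|f(\nu)|,f)$ and $(|g(\nu)|,g)$. It suffices
to show $f(a)\geq g(a)$ for each $a\in V$. Let $K=\Lambda(a,k+w)$ and
$H=\Lambda(a,k+1)$. Then
\[
f(a)=\T(t;(a^K,K)\cdot\tau,K).
\]
To compute $g(a)$, we translate $(\#1,\nl+1)::e$ in the valuation
$\rho_1=(a^H,H)\cdot\rho$. The first entry yields the substitute
$\mlam j.\,a^H(j+H)=a^{2H}$. By Lemma~\ref{lem:shift}, the tail yields
$\E(e;\rho_1,\nl+1)=(\tau,w)$. So, with $w'=w+1+|a(2H)|$,
\[
g(a)=\T(t;(a^{2H},H+w')\cdot\tau,\ H+w').
\]
Write $w=2+u$. By~\eqref{eq:Lamb} and Definition~\ref{def:Lambda},
\[
K\geq\Lambda(a,k+2)+u=2H+|a(2H)|+3+u=2H+w'.
\]
Hence $K\geq2H$ and $K\geq H+w'$, and $f(a)\geq g(a)$ by monotonicity.

\item[(m1)] Both sides equal $\T(t;\tau_1,k+w_2+w_1)$, where
$(\tau_2,w_2)=\E(e_2;\rho,\nl_2)$ and $(\tau_1,w_1)=\E(e_1;\tau_2,\nl_1)$.\qedhere
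\end{description}
\end{proof}

\begin{lem}[Rules for environments]\label{lem:envrules}
Let $p\to q$ be an instance of a rule for environments, with $\lev(p)\leq\nl$.
Then $\E(p;\rho,\nl)$ and $\E(q;\rho,\nl)$ have the same valuation. Their weights
$w_p$ and $w_q$ satisfy $w_p=w_q$ for \textup{(m6)}, and $w_p\geq w_q+1$ for the
other rules.
\end{lem}
\begin{proof}
Again we use the notation of Definition~\ref{def:rules}.
\begin{description}
\item[(m2)] Here $(\tau_2,w_2)=(\rho\drop(\nl-\nl_1),2)$. By
Lemma~\ref{lem:shift}, $\E(e_1;\tau_2,\nl_1)=\E(e_1;\rho,\nl)$. So the valuations
agree and $w_p=w_q+2$.

\item[(m3)] Here $(\tau_2,w_2)=\E(e_2;\rho,\nl)$ and
$\E(\nil;\tau_2,0)=(\tau_2,2)$, with the same conclusion.

\item[(m4), (m5)] Both rules have the form
$\mrg{d,\nl_1,\ol_2,(s,l)::e_2}\to\mrg{d,\nl_1-1,\ol_2-1,e_2}$, with
$\lev(d)\leq\nl_1-1$. The number $\delta=\nl_1\monus\ol_2$ is the same on both
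sides. Let
\[
(\theta,v)=\E((s,l)::e_2;\rho,\nl-\delta),\qquad(\theta',v')=\E(e_2;\rho,\nl-\delta).
\]
By (cons), $\theta'=\theta\drop1$ and $v\geq v'+1$. By Lemma~\ref{lem:shift},
$\E(d;\theta,\nl_1)=\E(d;\theta',\nl_1-1)$. The claim follows.

\item[(m6)] Let $d=(s,l)::e_2$, $\delta=n\monus\ol_2$ and
$\rho'=\rho\drop(\nl-\delta-l)$. Let
\[
(\theta,v)=\E(d;\rho,\nl-\delta),\qquad(\tau,w)=\E(e_1;\theta,n),\qquad
a=\mlam j.\,\T(t;\theta,j+\kappa(\theta)).
\]
Clause (cons) for $d$ gives $\kappa(\theta)=\kappa(\rho')+v$. Put
$W=v+w+1+|a(0)|$. By (merge) and (cons),
\[
\E(p;\rho,\nl)=((a,\kappa(\rho')+W)\cdot\tau,\ W).
\]
The first entry of $q$ has level $l+\delta$, so it is translated using $\rho'$.
By Lemma~\ref{lem:shift}, $\E(d;\rho',l)=(\theta,v)$. Hence the substitute of
this entry is
\[
\mlam j.\,\T(\susp{t,\ol_2,l,d};\rho',j+\kappa(\rho'))
=\mlam j.\,\T(t;\theta,j+\kappa(\rho')+v)=a .
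\]
The tail of $q$ is translated as $(\tau,w+v)$. By (cons), $\E(q;\rho,\nl)$ is
also $((a,\kappa(\rho')+W)\cdot\tau,\ W)$.\qedhere
\end{description}
\end{proof}

The last case explains the load assigned to an index in (cons). It is exactly
the load that an entry receives when (m6) copies the environment into it.

\section{Simulating Rewrite Steps}\label{sec:steps}

We extend the comparison to steps at arbitrary positions. This includes steps
inside entries that will be discarded.

\begin{thm}[Simulation]\label{thm:sim}
Let $p\to q$ be a rewrite step.
\begin{enumerate}
\item If $p$ is a term and $(\rho,k)$ is admissible, then
$\T(p;\rho,k)\geq\T(q;\rho,k)$. If moreover the step is essential and $\rho$ is
progressive, then $|\T(p;\rho,k)|\geq|\T(q;\rho,k)|+1$.
\item If $p$ is an environment, $\lev(p)\leq\nl$ and $\rho$ is ordered, then
$\E(p;\rho,\nl)\geq\E(q;\rho,\nl)$. If moreover the step is essential and $\rho$
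is progressive, then the weights satisfy $w_p\geq w_q+1$.
\end{enumerate}
\end{thm}
\begin{proof}
By induction on the position of the redex. At the root, the claims follow from
Lemmas~\ref{lem:termrules} and~\ref{lem:envrules}, monotonicity and
Lemma~\ref{lem:progress}.

Suppose that the step takes place in an immediate subexpression of $p$. By
Lemma~\ref{lem:order}, the induction hypothesis applies to every call that
Definition~\ref{def:trans} makes to this subexpression. Each clause is monotone
in the outcomes of its recursive calls. This gives the first inequality of each
item.

Now let the step be essential and $\rho$ progressive. By what we have just
shown, no quantity computed in the clause increases. It remains to find one that
provides the extra unit.
\begin{description}
\item[(app)] The cost of $t\,s$ has both $|\T(t;\rho,k)|$ and $|\T(s;\rho,k)|$
as summands. Apply the induction hypothesis to the one that is rewritten.
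\item[(abs)] The cost is that of the body in the progressive valuation
$(\nu^K,K)\cdot\rho$, so the induction hypothesis applies.
\item[(susp)] If the step is in $t$, apply the induction hypothesis with $\tau$,
which is progressive by Lemma~\ref{lem:progress}. If it is in $e$, then
$(\tau,w)$ is replaced by some $(\tau',w')$ with $\tau\geq\tau'$ and
$w\geq w'+1$. The valuation $\tau'$ is progressive, so by
Lemma~\ref{lem:progress}
\[
|\T(t;\tau,k+w)|\geq|\T(t;\tau',k+w'+1)|\geq|\T(t;\tau',k+w')|+1 .
\]
\item[(cons)] The weight has as summands the weight of the tail and
$|\T(t;\rho',\kappa(\rho'))|$, where $\rho'$ is progressive. Apply the induction
hypothesis to the one that is rewritten.
\item[(merge)] The weight is $w_1+w_2$. If the step is in $e_2$, the induction
hypothesis applies to $w_2$. If it is in $e_1$, the hypothesis applies to $w_1$,
because $\tau_2$ is progressive.\qedhere
\end{description}
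\end{proof}

Let $\rho_0$ be the valuation all of whose elements are $(\nu,0)$, and define
\[
\|t\|=|\T(t;\rho_0,0)|.
\]

\begin{cor}[Termination]\label{cor:term}
If $\|t\|<\infty$, then every reduction from $t$ has at most $\|t\|$ essential
steps, and $t$ is strongly normalising.
\end{cor}
\begin{proof}
The pair $(\rho_0,0)$ is admissible and $\rho_0$ is progressive. By
Theorem~\ref{thm:sim}, no step increases $\|\cdot\|$, and every essential step
lowers it. So an infinite reduction would end in an infinite sequence of neutral
steps, contradicting Lemma~\ref{lem:neutral}.
\end{proof}

\section{Preservation of Strong Normalisation}\label{sec:psn}

It remains to show that typable terms have finite cost.

\begin{defi}[Finite results]
For each type $A$, define $F_A\subseteq R$ and $G_A\subseteq V$ by
\begin{align*}
F_\alpha&=\{r\mid |r|<\infty\}, &
F_{A\to B}&=\{r\mid |r|<\infty\text{ and }r\bullet a\in F_B\text{ for all }a\in G_A\},\\
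F_{A\cap B}&=F_A\cap F_B, &
G_A&=\{a\mid a(j)\in F_A\text{ for all }j<\infty\}.
\end{align*}
A valuation \emph{fits} $\Gamma$ if $a_i\in G_{\Gamma_i}$ and $k_i<\infty$ for
all $i$.
\end{defi}

\begin{property}\label{prop:finite}
For every type $A$ and every $n<\infty$:
\begin{enumerate}
\item if $r\in F_A$, then $|r|<\infty$ and $n\oplus r\in F_A$;
\item $\bot\in F_A$ and $\nu\in G_A$;
\item if $a\in G_A$, then $a^n\in G_A$ and $\Lambda(a,n)<\infty$.
\end{enumerate}
\end{property}
\begin{proof}
The first item is proved by induction on $A$, using
$(n\oplus r)\bullet a=r\bullet a$. So is $\bot\in F_A$, using
$\bot\bullet a=\bot$. Together they give $\nu\in G_A$. In the last item,
$a^n\in G_A$ by definition. Moreover $|a(j)|$ is finite for all finite $j$, so
$\Lambda(a,n)$ is finite by induction on $n$.
\end{proof}

\begin{lem}[Finiteness]\label{lem:finite}
Let $\rho$ fit $\Gamma$.
\begin{enumerate}
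\item If $\Gamma\vdash t:A$ and $k<\infty$, then $\T(t;\rho,k)\in F_A$.
\item If $\Gamma\vdash_{\nl}e:\Delta$ and $(\tau,w)=\E(e;\rho,\nl)$, then $\tau$
fits $\Delta$ and $w<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on the derivation, using Property~\ref{prop:finite}. The rules for
$c$, $\#i$, $\nil$ and $\cap$ are immediate.
\begin{description}
\item[(app)] By the induction hypothesis, $r\in F_{A\to B}$ and $a\in G_A$.
Hence $r\bullet a\in F_B$ and $|r|+|a(0)|<\infty$, so the result is in $F_B$.
\item[(abs)] Let $a\in G_A$. Then $K=\Lambda(a,k)$ is finite and
$(a^K,K)\cdot\rho$ fits $A\cdot\Gamma$. So $f(a)\in F_B$ by the induction
hypothesis. Taking $a=\nu$ shows that $|f(\nu)|<\infty$. Therefore the result is
in $F_{A\to B}$.
\item[(susp)] The valuation $\tau$ fits $\Delta$ and $k+w<\infty$, so the
induction hypothesis applies to $t$.
\item[(cons)] The valuation $\rho'$ fits $\Gamma\drop(\nl-l)$, and
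$\kappa(\rho')$ is finite. Hence $a\in G_A$. By the hypothesis for the tail,
$\tau$ fits $\Delta$ and $w<\infty$. So $w'<\infty$, and the new valuation fits
$A\cdot\Delta$.
\item[(merge)] Apply the induction hypothesis to $e_2$ and then to $e_1$.\qedhere
\end{description}
\end{proof}

The main results follow.

\begin{thm}[Strong normalisation of typable terms]\label{thm:typed}
Let $t$ be a term of the suspension calculus, possibly containing suspensions
and meta-variables, that is typable according to Definition~\ref{def:typing}.
Then $t$ is strongly normalising, and every reduction from $t$ has at most
$\|t\|<\infty$ steps of rule $(\beta_s)$. In particular, this holds for all
simply typed terms.
\end{thm}
\begin{proof}
The valuation $\rho_0$ fits every context, by Property~\ref{prop:finite}. Hence
$\|t\|<\infty$ by Lemma~\ref{lem:finite}, and Corollary~\ref{cor:term} applies.
\end{proof}

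\begin{thm}[Preservation of strong normalisation]\label{thm:psn}
Every pure term that is strongly normalising for $\beta$-reduction is strongly
normalising in the suspension calculus.
\end{thm}
\begin{proof}
Combine Theorems~\ref{thm:typable} and~\ref{thm:typed}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{An Unused Entry}

For any term $s$, consider
\[
\susp{\#2,1,0,(s,0)::\nil}\to\susp{\#1,0,0,\nil}\to\#1 .
\]
Carrying out the substitutions maps all three terms to $\#1$, whatever $s$ is.
Their costs, however, are $\|s\|+3$, $2$ and $0$. The weight of the entry reaches
the leaf through the argument of the meta-application, so the steps that can be
made inside $s$ before it is discarded are counted.

\subsection{The $s_e$-Calculus}

Our proof depends on the fact that merging never moves an entry into the scope
of a variable merely because a weakening is present. The $\lambda s_e$-calculus
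allows such a move. Its substitution rules form the \emph{$s_e$-calculus}, whose
termination was left open in~\cite{KR}. We have not seen a resolution in print,
so we record one here. The terms and the mechanism are adapted from Guillaume's
counterexample to PSN~\cite{Guillaume}, and the credit for them is his. Our only
observation is that no $\beta$-step is needed.

We use the following rules of $s_e$, where $\sigma^j$ is substitution,
$\varphi^i_k$ is updating and $\mathsf n$ is an index:
\[
\begin{array}{lll}
(\sigma\sigma) & (p\,\sigma^i q)\,\sigma^j r\to(p\,\sigma^{j+1}r)\,\sigma^i(q\,\sigma^{j-i+1}r) & \text{if }i\leq j\\
(\sigma\varphi) & (\varphi^i_k p)\,\sigma^j q\to\varphi^i_k(p\,\sigma^{j-i+1}q) & \text{if }k+i\leq j\\
(\varphi\sigma) & \varphi^i_k(p\,\sigma^j q)\to(\varphi^i_{k+1}p)\,\sigma^j(\varphi^i_{k+1-j}q) & \text{if }j\leq k+1.
\end{array}
\]
We also use the destruction rules. These rewrite $\mathsf n\,\sigma^j q$ to
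$\mathsf{n-1}$, $\varphi^j_0q$ or $\mathsf n$ when $n>j$, $n=j$ or $n<j$,
respectively. They rewrite $\varphi^i_k\mathsf n$ to the index $n+i-1$ when
$n>k$, and to $\mathsf n$ otherwise.

\begin{property}\label{prop:se}
The $s_e$-calculus is not strongly normalising, even on terms without
abstractions, applications or meta-variables.
\end{property}
\begin{proof}
Write $S(p,q)=(\varphi^2_0p)\,\sigma^1q$. Let
$u_0=(\mathsf2\,\sigma^1\mathsf2)\,\sigma^1\mathsf1$ and
$u_{n+1}=\mathsf2\,\sigma^1u_n$. Two $(\varphi\sigma)$-steps followed by
destructions, and then a $(\sigma\sigma)$-step followed by destructions, give
\[
\varphi^2_0u_0\to^+(\mathsf2\,\sigma^1\mathsf3)\,\sigma^1\mathsf2
\to(\mathsf2\,\sigma^2\mathsf2)\,\sigma^1(\mathsf3\,\sigma^1\mathsf2)
\to^+(\varphi^2_0\mathsf2)\,\sigma^1\mathsf2 .
\]
Continuing with $(\sigma\sigma)$ and $(\sigma\varphi)$, we obtain
\[
S(u_0,u_n)\to^+((\varphi^2_0\mathsf2)\,\sigma^1\mathsf2)\,\sigma^1u_n
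\to((\varphi^2_0\mathsf2)\,\sigma^2u_n)\,\sigma^1u_{n+1}
\to S(u_{n+1},u_{n+1}).
\]
For all $m$ and $q$, rules $(\varphi\sigma)$ and $(\sigma\sigma)$ give
\[
S(u_{m+1},q)\to((\varphi^2_1\mathsf2)\,\sigma^1(\varphi^2_0u_m))\,\sigma^1q
\to((\varphi^2_1\mathsf2)\,\sigma^2q)\,\sigma^1S(u_m,q).
\]
Applying this $n+1$ times, we find that $S(u_0,u_n)$ reduces in at least one
step to a term containing $S(u_0,u_{n+1})$. Hence $S(u_0,u_0)$ has an infinite
reduction.
\end{proof}

\begin{exa}
Let $M=(\lambda y.(\lambda z.y)\,v)\,v$, where $v$ is the first free variable,
and consider the simply typable term $(\lambda x.M)\,M$. Turning each of its five
redexes into a $\sigma^1$ gives
$((\mathsf2\,\sigma^1\mathsf3)\,\sigma^1\mathsf2)\,\sigma^1u_0$, which lies on the
infinite reduction above. In the suspension calculus the same $\lambda$-term is
strongly normalising, by Theorem~\ref{thm:psn}.

The difference appears when $(\sigma\varphi)$ is followed by $(\varphi\sigma)$:
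\[
(\varphi^2_0p)\,\sigma^2q\to\varphi^2_0(p\,\sigma^1q)\to(\varphi^2_1p)\,\sigma^1(\varphi^2_0q).
\]
Afterwards $q$ lies in the scope of a variable that it could not see before. In
suspension notation this would replace the entry of
$\susp{t,1,1,(s,0)::\nil}$ by $(\susp{s,0,1,\nil},1)$. The load of $s$ would rise
from $k_2$ to $k_1+2$, which Theorem~\ref{thm:sim} excludes for the rules of
Definition~\ref{def:rules}.
\end{exa}

\section{Conclusions and Future Work}\label{sec:concl}

The suspension calculus preserves strong normalisation, and all its typable
terms terminate. An implementation may therefore interleave contraction,
propagation and merging in any order without introducing divergence. The proof
treats a pending environment in the way that~\cite{DF} treats a binder above a
nominal variable, by passing it to the variable as an argument. The levels
stored in entries determine how much of that argument each entry has to receive.

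Our results concern the calculus of~\cite{GN}. The original notation
of~\cite{NW} distributes an entire environment over the entries of another before
pruning it. It would need different weights, and we have not treated it. It
would also be interesting to replace $\beta$-reduction by the rules of an
arbitrary CRS, which would give a way of executing closed nominal rewriting
systems with merged substitutions. Finally, the bound $\|t\|$ is very large, and
we do not know how close it is to the length of the longest reduction.

\end{document}
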